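\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Sym}{\mathfrak{S}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Alt}{Alt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algorithm}[theorem]{Algorithm}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Algorithms and tight lower bounds for the \\
HOMFLY-PT and Kauffman polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The HOMFLY-PT and Kauffman polynomials are the standard two-variable
invariants of knots and links. For a diagram with $n$ crossings and
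treewidth $k$, the best known algorithm for HOMFLY-PT takes time
$2^{O(k \log k)} \poly(n)$, which is $2^{O(\sqrt{n} \log n)}$ in the worst
case. For the Jones polynomial, both logarithms can be removed.

We show that for the two-variable polynomials they cannot. Under the
counting exponential time hypothesis, the exponents $\sqrt{n} \log n$ and
$k \log k$ are optimal for both polynomials, even for knots, and even when
$k$ is the number of strands of a closed braid. We also classify the
evaluations of HOMFLY-PT at algebraic points: each takes polynomial time,
time $2^{\Theta(\sqrt{n})}$ or time $2^{\Theta(\sqrt{n} \log n)}$, and the
logarithm disappears exactly on the quantum group specialisations.
\end{abstract}

\section{Introduction}

Polynomial invariants are everyday tools for telling knots apart. The
Alexander polynomial is a determinant, and so it is cheap to compute. Its
relatives are not: the Jones polynomial is \#P-hard \cite{jvw}, and hence so
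are the two-variable \emph{HOMFLY-PT} \cite{homfly,pt} and \emph{Kauffman}
\cite{kauffman} polynomials, which specialise to it.

A successful response to such hardness is to exploit the width of the input.
For the Turaev-Viro invariants of 3-manifolds, Burton, Maria and Spreer
\cite{bms} cut a triangulation along a tree decomposition, and summarise each
piece by a table of \emph{partial invariants}, one for each state of its
boundary. The size of these tables governs the running time. Algorithms of
this shape exist for knots also \cite{makowsky}. In particular, Maria
\cite{maria} computes any fixed Reshetikhin-Turaev invariant, such as the
Jones polynomial, in time $2^{O(k)} \poly(n)$ from a diagram with $n$
crossings and treewidth $k$ (see also \cite{li}). Diagrams are planar, so
this is $2^{O(\sqrt{n})}$.

For the two-variable polynomials the boundary states are permutations or
matchings, and the tables have factorial size. This is already visible in the
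1990 algorithm of Morton and Short for closed braids \cite{morton}. For
arbitrary diagrams, the best bounds for HOMFLY-PT are Burton's
$2^{O(k \log k)} \poly(n)$ and $2^{O(\sqrt{n} \log n)}$ \cite{burton}.
Maria's theorem covers each specialisation $a = q^\nu$ of HOMFLY-PT, but the
base of the exponential grows with $\nu$, and recovering both variables needs
unbounded $\nu$. Maria and Queffelec \cite{mq} recently noted that all known
algorithms for HOMFLY-PT are super-exponential in the number of strands.
To our knowledge it has remained open whether this is necessary.

Here we settle this question, assuming the counting exponential time
hypothesis (\#ETH). We prove the following.

\begin{itemize}
\item
Neither the HOMFLY-PT nor the Kauffman polynomial of a knot can be computed
in time $2^{o(\sqrt{n} \log n)}$. Nor can they be computed in time
$2^{o(k \log k)} \poly(n)$, whether $k$ is the treewidth or the number of
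strands of a closed braid (Theorem~\ref{t-poly}). The algorithms of
\cite{burton,mq,morton} are therefore optimal up to a constant in the
exponent. A short dynamic programme attains these bounds for both polynomials
(Theorem~\ref{t-fpt}).

\item
We determine the complexity of evaluating HOMFLY-PT at every algebraic point
$(a, q - q^{-1})$ with non-zero coordinates (Theorem~\ref{t-points}). Apart
from the known polynomial-time points, it is $2^{\Theta(\sqrt{n})}$ if
$a = \pm q^\nu$ for some integer $\nu$, and $2^{\Theta(\sqrt{n} \log n)}$
otherwise.
\end{itemize}

The lower bounds come from using partial invariants in reverse: we show that
the table attached to a cut can be loaded with data of our choice. A cut
through $O(m)$ strands can then carry $\Omega(m \log m)$ bits, written as a
permutation. This lets us draw a Boolean formula of size $N$ with only
$O(N / \log N)$ long strands, and hence $O(N^2 / \log^2 N)$ crossings.

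The boundary between polynomial-time and \#P-hard evaluations is due to
Vertigan \cite{vertigan,welsh}; what is new here is the running time at the
hard points. Bounds of the form $2^{\Omega(\sqrt{n})}$ are known for planar
tensor networks \cite{liu}, and follow from the usual quadratic drawing of a
formula. Permutations underlie many $2^{\Omega(k \log k)}$ bounds, following
Lokshtanov, Marx and Saurabh \cite{lms}, but to reach $\sqrt{n} \log n$ we
must also keep the entire instance to size $O(k^2)$. Storing a bit on four
strands is an idea from topological quantum computation
\cite{flw,kuperberg}. Interpolation by twisting comes from Jaeger, Vertigan
and Welsh \cite{jvw}, and we use it in Curticapean's block form
\cite{curticapean}.

\section{Preliminaries} \label{s-prelim}

\subsection{The HOMFLY-PT and Kauffman polynomials}

Let $K$ be a field of characteristic zero. Choose non-zero $a,q \in K$, write
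$z = q - q^{-1}$, and let $\delta \in K$ satisfy $\delta z = a - a^{-1}$.
Given oriented points on the boundary of a disc, the \emph{skein space} is
the $K$-vector space spanned by oriented tangle diagrams with these ends,
modulo regular isotopy and the following rules:
\begin{itemize}
\item $X_+ - X_- = z X_0$, where $X_\pm$ is a crossing of sign $\pm$ and
    $X_0$ is its oriented smoothing;
\item a curl of sign $\pm$ can be removed at the cost of a factor $a^{\pm 1}$;
\item a crossingless circle can be removed at the cost of a factor $\delta$.
\end{itemize}
These rules reduce each link diagram $D$ to a well-defined scalar
$\langle D \rangle$. If $a$ and $q$ are indeterminates then
$\langle D \rangle = a^{\mathrm{wr}(D)} \, \delta \, P_D(a,z)$, where
$\mathrm{wr}$ is the writhe and $P_D \in \Z[a^{\pm 1}, z^{\pm 1}]$ is the
\emph{HOMFLY-PT polynomial}. The same formula holds whenever $z \neq 0$.
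We also use the \emph{classical parameters} $a = q = 1$, with $\delta$
arbitrary. Here $\langle D \rangle = \delta^{|D|}$, where $|D|$ is the number
of components.

For tangles $x$ and $y$, the product $xy$ is $x$ placed on top of $y$, and
$\cl(x) \in K$ is the value of the closure of $x$.

The skein space of $m$ upward strands is the \emph{Hecke algebra} $H_m$
\cite{brundan}. It is generated by positive crossings
$\sigma_1, \ldots, \sigma_{m-1}$, which satisfy
$\sigma_i^2 = 1 + z \sigma_i$. It has a basis $\{T_w : w \in \Sym_m\}$, where
$T_w$ is the positive braid given by any reduced word for $w$. We need the
following standard facts \cite[Chapters 1 and 3]{mathas}.
\begin{enumerate}[(H1)]
\item Let $\tau(x)$ be the coefficient of the identity in $x \in H_m$. Then
    $\tau(T_v T_w)$ is $1$ if $vw = 1$, and $0$ otherwise.
\item $H_m = H_{m-1} \oplus H_{m-1} \sigma_{m-1} H_{m-1}$, where the second
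    summand is spanned by the $T_w$ with $w \notin \Sym_{m-1}$.
\item Define the \emph{Jucys-Murphy elements} by $M_1 = 0$ and
    $M_{i+1} = \sigma_i + \sigma_i M_i \sigma_i$. Then $M_i$ commutes with
    $H_{i-1}$, and $\chi(M_i) = 0$ for $i \leq m$, where
    \[ \chi(X) = \prod_{|j| < m} (X - q^j [j]) \]
    and $[j]$ is the Laurent polynomial $(q^j - q^{-j})/(q - q^{-1})$.
\end{enumerate}
The last identity follows from the seminormal form over $\Q(q)$. It therefore
holds over $\Z[q^{\pm 1}]$, and so for every value of $q$.

Every skein space with four ends has dimension two. It can be identified with
$H_2$, whose generator we call $\sigma$, by rotating the disc and adding a
crossing if necessary. On two strands oriented $\up\dn$, let $e$ be the
tangle formed by a cup above a cap. If $\delta \neq 0$ then
$\pi_0 = e/\delta$ and $\pi_1 = 1 - \pi_0$ are orthogonal idempotents, with
\[ \cl(\pi_0) = 1 \qquad \text{and} \qquad \cl(\pi_1) = \delta^2 - 1. \]
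The full twist $C$ on $\up\dn$ with two positive crossings satisfies
\begin{equation} \label{e-clasp}
C = 1 + aze = a^2 \pi_0 + \pi_1 .
\end{equation}

The \emph{Kauffman polynomial} $\Lambda_D(a,z)$, in its Dubrovnik form
\cite{kauffman}, is defined in the same way for unoriented diagrams. The skein
relation is now $\sigma - \sigma^{-1} = z(1 - e)$, and a circle has value
$1 + (a - a^{-1})/z$. Since $e \sigma = a^{-1} e$, we obtain
\begin{equation} \label{e-cubic}
(\sigma - q)(\sigma + q^{-1})(\sigma - a^{-1}) = 0 .
\end{equation}
Equation~(\ref{e-cubic}) also holds in $H_2$, where the first two factors
already multiply to zero.

\subsection{Treewidth and exponential time}

The \emph{treewidth} of a diagram is the treewidth of its underlying 4-valent
graph. It is $O(\sqrt{n})$ for a diagram with $n$ crossings \cite{lipton},
and $O(k)$ for a closed braid on $k$ strands.

Suppose this graph is 2-connected and loopless, with treewidth $k$. By results
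of Bienstock \cite{bienstock} and of Seymour and Thomas \cite{seymour}, we can
build in polynomial time a \emph{bond carving} of width at most $4(k+1)$; see
also \cite[Section 2]{maria}. This is a rooted binary tree whose leaves are
the crossings. The crossings beneath each node form a tangle in a disc with at
most $4(k+1)$ ends. The tangle at an inner node is obtained by placing its two
children side by side and repeatedly joining adjacent ends.

The hypothesis \#ETH states that, for some $c > 0$, no deterministic algorithm
counts the satisfying assignments of a 3-CNF formula with $N$ variables in time
$O(2^{cN})$. It follows from the ordinary exponential time hypothesis. By
\cite[Theorem 1.1]{dell}, it is equivalent to the same statement with $N$ the
number of \emph{clauses}, and this is the form that we use. We write $\#\phi$
for the number of satisfying assignments of $\phi$, and we assume that every
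variable occurs in some clause.

\section{Algorithms for computing the polynomials} \label{s-alg}

\subsection{A fixed-parameter tractable algorithm}

We begin with an algorithm that handles both polynomials at once. For
HOMFLY-PT the resulting bound is Burton's \cite{burton}, and our boundary
states are close to his configurations. In this subsection, $\delta$ denotes
the value of a circle in whichever theory we are computing.

\begin{definition}
A \emph{stack} is a tangle made of straight chords of a disc, each lying in
its own horizontal layer. It is determined by a perfect matching of the ends
together with an ordering of the chords.
\end{definition}

Replacing a chord by any simple arc in the same layer, with the same ends, is a
regular isotopy. We use two operations on linear combinations of stacks.

The first \emph{raises} an end $x$ by one layer. If the chord at $x$ does not
cross the chord directly above it, we exchange their layers. Otherwise we apply
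the skein relation at their crossing. This gives the stack with the two layers
exchanged, plus one or two smoothings with coefficients $\pm z$. In a
smoothing the two chords become disjoint arcs, which can occupy the two layers
in either order. We therefore obtain at most three stacks, each with $x$ one
layer higher.

The second \emph{joins} two adjacent ends $x$ and $y$. We first raise $x$ to
the top layer. In terms where $x$ is now matched with $y$, joining them creates
a circle above everything else, which we remove with a factor $\delta$. In all
other terms we raise $y$ to the second layer. Joining then merges the top two
chords into one arc, which is simple or has a single curl. Removing any curl
gives a stack.

\begin{algorithm} \label{a-fpt}
Remove all curls from $D$, split it into connected pieces, and split these into
connected summands at nugatory crossings. Both polynomials are multiplicative
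under these operations, up to known powers of $a$ and $\delta$. For each
remaining diagram build a bond carving. Working upwards, write the tangle at
each node as a linear combination of stacks:
\begin{enumerate}
\item At a leaf, the single crossing is already a stack.
\item At an inner node, place each stack for the first child beside each stack
    for the second, multiply their coefficients, and perform the required
    joins. Collect like terms after every step.
\end{enumerate}
The invariant is the coefficient of the empty stack at the root.
\end{algorithm}

The preprocessing only takes minors, so the treewidth does not grow. No stack
has more than $8(k+1)$ ends, and so each table has $2^{O(k \log k)}$ entries.
The entries are integer polynomials in $a^{\pm 1}$, $z$ and $\delta$. There are
$O(nk)$ raising and joining steps in total. Each adds $O(1)$ to the degrees,
and at most triples the sum of the absolute values of all coefficients. Every
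entry therefore has polynomial size, which gives:

\begin{theorem} \label{t-fpt}
For a diagram with $n$ crossings and treewidth $k$, Algorithm~\ref{a-fpt}
computes the HOMFLY-PT and Kauffman polynomials in time
$2^{O(k \log k)} \poly(n)$, and hence in time $2^{O(\sqrt{n} \log n)}$.
\end{theorem}

\subsection{Faster algorithms at special points} \label{ss-special}

Now fix non-zero algebraic numbers $a$ and $q$ with $z \neq 0$, and consider
the problem of evaluating $P_D(a,z)$ exactly in $\Q(a,q)$.

\begin{definition}
The point $(a,q)$ is \emph{integral} if $a^2 = q^{2\nu}$ for some
$\nu \in \Z$. It is \emph{easy} if
\[ \delta \in \{0, 1, -1\}, \quad \text{or} \quad (a^2, z^2) = (-1, -2),
   \quad \text{or} \quad (a^{12}, z^2) = (1, -1). \]
\end{definition}

Easy points are integral. Indeed, $\delta = 0$ gives $a^2 = 1$, and
$\delta = \pm 1$ gives $a^2 \in \{q^2, q^{-2}\}$. In the other two cases $q^2$
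is a primitive fourth or sixth root of unity respectively.

At easy points, evaluation is known to take polynomial time
\cite{lickorish,lipson,welsh}. The value is a sign, a value of the
Alexander-Conway polynomial, or an expression in the Arf invariant or in
homological invariants of the 2- or 3-fold branched cover.

At the other integral points, changing the sign of $a$ only affects the sign of
$P_D$, and replacing $q$ by $-q^{-1}$ preserves $z$. We may therefore assume
that $a = q^\nu$ with $\nu \geq 2$. Up to normalisation, $P_D$ is then the
Reshetikhin-Turaev invariant for the vector representation of
$\mathfrak{sl}_\nu$. This can be computed in time $\nu^{O(k)} \poly(n)$
\cite{maria}.

\section{Encoding formulae in tangles} \label{s-logic}

For the lower bounds it is convenient to work with diagrams in which some
four-ended tangles are replaced by arbitrary partial invariants. We return to
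genuine diagrams in Section~\ref{s-lower}. Throughout this section and the
next we assume that
\begin{equation} \label{e-star}
\delta^2 \notin \{0, 1\} \qquad \text{and} \qquad
(\delta^2, z^2) \neq (2, -2). \tag{$*$}
\end{equation}
This holds at every point that is not easy, since
$(\delta^2, z^2) = (2,-2)$ forces $(a - a^{-1})^2 = -4$ and hence $a^2 = -1$.

\begin{definition}
Let $\eps$ be an indeterminate. A \emph{network} is an oriented tangle diagram
from which some disjoint discs, called \emph{sites}, have been removed. Each
site has four ends and carries a \emph{label}, which is an element of its skein
space with coefficients in $K[\eps]$. The \emph{value} of the network is
obtained by inserting the labels and expanding multilinearly.

An element $x$ of a skein space is \emph{realisable} if some network has value
$\eps^r (x + O(\eps))$ for some $r \geq 0$.
\end{definition}

Tangles and four-ended elements are realisable, and so is anything obtained by
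gluing realisable elements together in the plane.

\subsection{Linking two sites}

Distinct sites are expanded independently. The following lemma forces two of
them to make the same choice. We write $A \otimes A'$ for two tangles placed
side by side, with all of their ends at the top.

\begin{lemma} \label{l-link}
Let $A_0, A_1$ lie in one four-ended skein space, and $A'_0, A'_1$ in another.
Then $A_0 \otimes A'_0 + A_1 \otimes A'_1$ is realisable.
\end{lemma}

\begin{proof}
Let $U$ be the skein space with top ends $\up\dn\up\dn$ and no bottom ends.
Every other pattern of orientations is obtained from this one by attaching a
braid, so we may assume that all four elements lie in $U$.

For $i = 1,2,3$, let $u_i$ be the crossingless tangle from $\up\dn$ to
$\up\dn\up\dn$ that creates a cup in positions $i, i+1$. Let $c_i$ be the
corresponding cap, and put $e_i = u_i c_i$. Then $c_i u_i = \delta$,
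$c_i u_{i \pm 1} = 1$ and $c_1 u_3 = c_3 u_1 = e$.

\medskip
\emph{Step 1: all operators on $U$.}
The space $U$ has a basis $v_1, v_2$ of crossingless tangles, where $v_i$ has a
cup in positions $i, i+1$. We have $e_i v_i = \delta v_i$, $e_1 v_2 = v_1$ and
$e_2 v_1 = v_2$. Since $\delta^2 \neq 1$, the algebra $\mathcal{A}$ spanned by
$e_1$, $e_2$, $e_1 e_2$ and $e_2 e_1$ maps isomorphically onto
$\mathrm{End}(U)$. For $\alpha, \beta, \gamma \in K$ we have
\begin{multline*}
(\alpha \eps + e_1)\,\bigl(1 - (\delta + \gamma \eps) e_2\bigr)\,
(\beta \eps + e_1) \\
= \eps \bigl( (\alpha + \beta - \gamma) e_1 - \alpha \delta \, e_2 e_1
  - \beta \delta \, e_1 e_2 \bigr) + O(\eps^2),
\end{multline*}
and each factor on the left is a single site. So the span of $e_1$, $e_1 e_2$
and $e_2 e_1$ consists of realisable elements. In the basis
$(v_1, \, v_1 - \delta v_2)$, these are exactly the matrices whose lower right
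entry is zero. Their products include both permutation matrices and all
triangular matrices, and hence all $2 \times 2$ matrices. Every element of
$\mathcal{A}$ is therefore realisable.

\medskip
\emph{Step 2: a transitive action.}
Let $\Delta$ be the half twist on strands $2,3,4$ in which both crossings on
the upward strand are positive; its third crossing is then negative. Put
$u_4 = \Delta^{-1} u_1$, $c_4 = c_1 \Delta$ and $e_4 = u_4 c_4$. Removing one
curl in each case gives
\begin{gather*}
\Delta u_2 = a u_3, \qquad \Delta u_3 = a u_2, \qquad
c_2 \Delta = a c_3, \qquad c_3 \Delta = a c_2, \\
c_1 \Delta^{\pm 1} u_1 = a^{\mp 1} C^{\pm 1}.
\end{gather*}
Since $e \pi_1 = 0$ and $C \pi_1 = \pi_1$, it follows that
$c_i u_j \pi_1 = G_{ij} \pi_1$, where
\[ G = \begin{pmatrix}
\delta & 1 & 0 & a \\
1 & \delta & 1 & 0 \\
0 & 1 & \delta & a^{-1} \\
a^{-1} & 0 & a & \delta
\end{pmatrix}. \]
The leading $3 \times 3$ minor is $\delta (\delta^2 - 2)$, and
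\[ \det G = \delta^4 - 4 \delta^2 - (a - a^{-1})^2
          = \delta^2 (\delta^2 - 4 - z^2). \]
By~(\ref{e-star}), the leading $\kappa \times \kappa$ block is invertible for
some $\kappa \in \{3,4\}$. Let $W$ be the span of
$u_1 \pi_1, \ldots, u_\kappa \pi_1$. Then $\dim W = \kappa$, and the equations
$c_i w = w_i \pi_1$ define coordinates $w_1, \ldots, w_\kappa$ on $W$.

Let $\Gamma$ be the group generated by the elements $1 + x e_i$ with
$i \leq \kappa$, $x \in K$ and $1 + x \delta \neq 0$. Each generator is a
network with one site, and its inverse is another generator, so all elements of
$\Gamma$ are realisable. We claim that $\Gamma$ is transitive on
$W \setminus \{0\}$.

Since $(1 + x e_i) w = w + x w_i u_i \pi_1$, we can move from $w$ to
$w + t u_i \pi_1$ whenever both vectors have non-zero $i$th coordinate. If
$w_i \neq 0$ then, for all but finitely many $t$, this move makes the
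neighbouring coordinates $w_{i \pm 1}$ non-zero and creates no new zeros. So
each non-zero orbit contains a vector $w$ with no zero coordinate. For all
$(t_1, \ldots, t_\kappa)$ outside a proper algebraic subset, no partial sum
$w + \sum_{j \leq i} t_j u_j \pi_1$ has a zero coordinate either. The orbit
therefore contains a non-empty Zariski open subset of $W$. Any two such subsets
meet, since $K$ is infinite, and the claim follows.

\medskip
\emph{Step 3: separating top from bottom.}
Let $p \in \mathcal{A}$ act as the identity on $U$. Then $p^2 = p$, and we can
write $p = \sum_{i,j \leq 2} p_{ij} u_i c_j$. Hence $p$ maps $W$ into the span
of $u_1 \pi_1$ and $u_2 \pi_1$, and so it has a non-zero kernel on $W$.

Start with $F = p$. While $FW \neq 0$, choose $g \in \Gamma$ that carries a
non-zero vector of $FW$ into this kernel, and replace $F$ by $pgF$. This lowers
$\dim FW$. We finish with a realisable element $F$ that acts invertibly on $U$
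and satisfies $FW = 0$ and $F = Fp$. Therefore
\[ F = \sum_{i,j \leq 2} p_{ij} \, F u_i (\pi_0 + \pi_1) c_j
     = \delta^{-1} \sum_{i,j \leq 2} p_{ij} \, F u_i \, e \, c_j . \]
No strand of $e$ runs from bottom to top. So $F = v_1 y_1 + v_2 y_2$, where
$y_1$ and $y_2$ have bottom ends only. These are linearly independent, because
$F$ is invertible on $U$. Bending the bottom ends around to the top turns $F$
into $v_1 \otimes v'_1 + v_2 \otimes v'_2$ for some basis $v'_1, v'_2$ of $U$.
Finally, we use Step~1 on each factor to send $(v_1, v_2)$ to $(A_0, A_1)$ and
$(v'_1, v'_2)$ to $(A'_0, A'_1)$.
\end{proof}

\subsection{Variables and clauses}

\begin{definition}
A \emph{circuit} is a collection of closed networks, called \emph{gadgets}, in
which some sites are \emph{switches}. A switch carries a pair of labels
$(A_0, A_1)$, and the switches are linked in pairs. Choosing one bit for each
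linked pair selects a label at both of its switches. The \emph{value} of the
circuit is the sum, over all such choices, of the product of the values of the
gadgets.
\end{definition}

We use only three kinds of linked pair: one switch has labels
$(\pi_0, \pi_1)$, and the other has labels $(\pi_0, 1)$, $(1, \pi_0)$ or
$(1, \sigma)$. No label in our circuits involves $\eps$.

To \emph{draw} a circuit, we place its gadgets in the plane as polygonal
diagrams with small sites, allowing overlaps. We join each linked pair by a
straight segment, and keep everything in general position.

\begin{lemma} \label{l-draw}
Suppose a circuit with value $Z$ and $s$ sites is drawn with $n_0$ crossings,
including those on the linking segments. Then in polynomial time we can find an
integer $r$ and a closed network with value $\eps^r (Z + O(\eps))$. This
network has $O(s)$ sites, $O(n_0 + s)$ crossings and $O(1)$ new distinct
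labels, and it differs from the drawing only near the linking segments.
\end{lemma}

\begin{proof}
Place the gadgets at different heights. For any choice of labels, the value of
the whole diagram is then the product of the values of the gadgets. For each
linked pair in turn, slide one switch along the linking segment until it lies
beside its partner, passing over everything in its way and trailing its four
strands behind it. This is a regular isotopy however the sites are filled, and
in total it turns each crossing of the drawing into at most $16$ crossings. Now
replace each pair by one of the finitely many fixed networks given by
Lemma~\ref{l-link}.
\end{proof}

Two gadgets suffice for Boolean formulae. Each is the closure of a product of
sites on the strands $\up\dn$.
\begin{itemize}
\item A \emph{variable of weight $\gamma \in K$} has one site labelled
    $\pi_0 + \gamma \pi_1 / (\delta^2 - 1)$, and one switch $(\pi_0, \pi_1)$
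    for each use of the variable. Its value is $1$ if all of its bits are $0$,
    it is $\gamma$ if they are all $1$, and it is zero otherwise. Unless stated
    otherwise, variables have weight $1$.
\item A \emph{clause} has one site labelled $\pi_0 - \pi_1 / (\delta^2 - 1)$,
    and one switch for each literal. This switch is linked to the corresponding
    variable, and takes the label $\pi_0$ if the literal is true and $1$ if it
    is false. The value is $\cl(\pi_0) = 1$ if some literal is true, and
    $1 - 1 = 0$ otherwise.
\end{itemize}
A 3-CNF formula $\phi$ with $N$ clauses thus gives a circuit with value
$\#\phi$. It can be drawn with $O(N)$ segments, and hence $O(N^2)$ crossings.
Applying Lemma~\ref{l-draw}, we obtain:

\begin{proposition} \label{p-plain}
Assume~(\ref{e-star}). Given a 3-CNF formula $\phi$ with $N$ clauses, we can
find in polynomial time an integer $r$ and a closed network with value
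$\eps^r (\#\phi + O(\eps))$. It has $O(N)$ sites, $O(1)$ distinct labels and
$O(N^2)$ crossings.
\end{proposition}

\section{Encoding bits in permutations} \label{s-channel}

We now save a factor of $\log^2 N$ in the number of crossings. In addition
to~(\ref{e-star}), this needs
\begin{equation} \label{e-starstar}
\delta + a q^j [j] \neq 0 \qquad \text{for all } j \in \Z. \tag{$**$}
\end{equation}
Note that $z (\delta + a q^j [j]) = a q^{2j} - a^{-1}$. So, when $z \neq 0$,
condition~(\ref{e-starstar}) says exactly that $(a,q)$ is not integral. Both
conditions also hold for the classical parameters over $K = \Q(\delta)$, with
$\delta$ an indeterminate.

\subsection{An equality test on $m$ strands}

By (H1), the functional $\tau$ can test whether two permutations are equal.
The following formula relates $\tau$ to the closure. It goes back to Jucys
\cite{jucys} for $q = 1$, and is known in general (see \cite{tolmachov}); we
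include a proof in our conventions.

\begin{lemma} \label{l-trace}
Let $\Omega = \prod_{i=1}^m (\delta + a M_i)$. Then $\cl(x) = \tau(x \Omega)$
for all $x \in H_m$.
\end{lemma}

\begin{proof}
The case $m = 1$ is clear. For $m > 1$, let $\rho \colon H_m \to H_{m-1}$ be
the projection given by (H2). It is a map of $H_{m-1}$-bimodules, and it
preserves $\tau$. We have $\rho(M_m) = 0$. Also $\rho(\sigma_{m-1} M_m) = 1$,
since
\[ \sigma_{m-1} M_m = (1 + z \sigma_{m-1})(1 + M_{m-1} \sigma_{m-1}). \]
By (H3), the map $x \mapsto \rho(x (\delta + a M_m))$ is again a bimodule map,
and it sends $1 \mapsto \delta$ and $\sigma_{m-1} \mapsto a$. By (H2), it is
therefore the map that closes the last strand. The factors of $\Omega$ commute,
so the result follows by induction.
\end{proof}

Condition~(\ref{e-starstar}) gives $\chi(-\delta/a) \neq 0$, so we can define
the polynomial
\begin{equation} \label{e-f}
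f(X) = \frac{1 - \chi(X) / \chi(-\delta/a)}{\delta + aX}
     = \sum_{j=0}^{2m-1} f_j X^j ,
\end{equation}
where $f_{2m-1} = 0$. By (H3) we have $\Omega^{-1} = \prod_{i=1}^m f(M_i)$.

From now on let $m = 2^{t+1}$ with $t \geq 1$, and put $b = tm/2$. Read
$x \in \{0,1\}^b$ as a list of $t$-bit integers $\ell_i < m/2$, one for each
$i$ with $m/2 < i \leq m$. Define
\[ E(x) = \prod_{i = m/2 + 1}^{m}
   \sigma_{i-1} \sigma_{i-2} \cdots \sigma_{i - \ell_i}, \]
with the factors in increasing order of $i$, and let $E^*(x)$ be the same word
read backwards. The $i$th factor is a minimal coset representative for
$\Sym_{i-1}$ in $\Sym_i$. So the words $E(x)$ are reduced and represent distinct
permutations. By (H1) and Lemma~\ref{l-trace},
\begin{equation} \label{e-equal}
\cl\bigl( E(x) \, E^*(y) \, \Omega^{-1} \bigr) =
\begin{cases} 1 & \text{if } x = y, \\ 0 & \text{otherwise.} \end{cases}
\end{equation}

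\begin{lemma} \label{l-channel}
Let $x$ and $y$ be lists of $b$ variables in a circuit. We can impose the
condition $x = y$ by adding one closed $m$-strand braid of switches, called a
\emph{channel}, together with auxiliary variables and clauses. This uses
$O(m^6)$ sites, and all weights lie in $\{1, f_0, \ldots, f_{2m-1}\}$. The
construction has two halves, one linked to $x$ and one to $y$, which are
connected only by the strands of the channel.
\end{lemma}

\begin{proof}
Call $h$ a \emph{table} if it is a function from the assignments of at most
$t+2$ variables to $H_m$, and each value is written as a linear combination of
at most $m$ positive braid words of length at most $2m$. A table has at most
$2m^2$ terms in total.

We insert a table into the braid as follows. For each term $\gamma \omega$ of
each value $h(\xi)$, create a \emph{selector} variable of weight $\gamma$. Add
clauses saying that exactly one selector is true, and that each selector implies
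its assignment $\xi$. Write all of the words $\omega$ along the braid, one after
another, and replace each letter by a switch $(1, \sigma)$ linked to the
selector for that word. For a fixed assignment $\xi$, summing over the selectors
now inserts exactly $h(\xi)$. This uses $O(m^4)$ sites.

Each of $E(x)$ and $E^*(y)$ is a product of $m/2$ tables. To insert $f(M_i)$,
create $t+2$ new variables that encode an integer $0 \leq j < 2m$. Take the
table $j \mapsto f_j \cdot 1$, followed for each $l = 1, \ldots, 2m-1$ by the
table with value $M_i$ if $j \geq l$ and $1$ otherwise. These are tables because
$M_i$ is a sum of $i-1$ positive words of length less than $2i$. Their product
is $f_j M_i^j$, and summing over $j$ gives $f(M_i)$.

In this way $O(m^2)$ tables produce the left side of~(\ref{e-equal}). The first
half consists of the tables for $E(x)$, and the second of all the others.
\end{proof}

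\subsection{Drawing a formula with few crossings}

A channel is expensive at its two ends but cheap in between. We therefore group
the ends into small blocks, where their cost is negligible.

\begin{proposition} \label{p-dense}
Assume~(\ref{e-star}) and~(\ref{e-starstar}). Given a 3-CNF formula $\phi$ with
$N$ clauses, we can find in polynomial time an integer $r$ and a closed network
with value $\eps^r (\#\phi + O(\eps))$. It has $O(N^{11/10})$ sites,
$O(N^{1/60})$ distinct labels and $O(N^2 / \log^2 N)$ crossings.
\end{proposition}

\begin{proof}
We may assume that $N$ is large. Let $m$ be the largest power of two with
$m \leq N^{1/60}$, so that $b = \Theta(m \log N)$.

Give each occurrence of a variable its own copy, and tie the copies together
with a cycle of implications. This preserves $\#\phi$, and leaves $O(N)$
variables and clauses, with each variable occurring at most three times. Divide
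these variables and clauses arbitrarily into $B = \lceil N^{1/3} \rceil$
\emph{blocks} of size $O(N^{2/3})$.

Whenever a clause uses a variable from another block, create a duplicate of that
variable in the block of the clause and use the duplicate instead. We must force
each duplicate to equal its original. For each pair of blocks, group the
required equalities into batches of $b$, fixing unused bits in the last batch to
zero. Impose each batch with one channel, assigning one half of the channel to
each block. By Lemma~\ref{l-channel}, the resulting circuit has value $\#\phi$
and $O(m)$ distinct labels.

There are $O(N/b + B^2)$ channels, so their total number of strands is
\begin{equation} \label{e-strands}
O\bigl(m (N/b + B^2)\bigr) = O(N / \log N).
\end{equation}
Each block meets $O(N^{2/3})$ channels. It therefore has at most $S$ sites,
where $S = O(N^{2/3} m^6) = O(N^{23/30})$. This gives $BS = O(N^{11/10})$ sites
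in total.

Place $B$ disjoint round discs in a row, one for each block. Within each disc,
draw its variables, clauses, half channels and linking segments using $O(S)$
segments. All links stay within blocks, and the discs contain
$O(BS^2) = O(N^{28/15})$ crossings in total. Join the two halves of each channel
by two parallel bands of $m$ strands, which run outside the discs with $O(1)$
segments per strand. By~(\ref{e-strands}), there are $O(N^2 / \log^2 N)$
crossings outside the discs. Lemma~\ref{l-draw} completes the proof.
\end{proof}

\section{Lower bounds} \label{s-lower}

It remains to replace the labels by genuine tangles, without adding too many
crossings.

\begin{definition}
A sequence of four-ended tangles $Y_0, Y_1, \ldots$ \emph{interpolates} a label
$x$ if $Y_j$ has $O(j+1)$ crossings and, for every $d \geq 1$, the tensor
$x^{\otimes d}$ is a linear combination of the tensors $Y_j^{\otimes d}$ with
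$j < (d+1)^2$.
\end{definition}

In our applications $Y_j$ is the $j$th power of a fixed tangle, with at most one
extra crossing attached. The coefficients, which are polynomials in $\eps$, can
then be found in polynomial time by linear algebra on symmetric tensors.

\begin{lemma} \label{l-interp}
Suppose a closed network has $n_0 = \poly(N)$ crossings, $O(N^{6/5})$ sites and
$O(N^{1/60})$ distinct labels, each of polynomial size. Suppose each site is
assigned one of $O(1)$ such sequences, which interpolates its label. Then in
time $2^{o(N)}$ we can write the value of the network as a linear combination of
the values of $2^{o(N)}$ link diagrams. Each diagram is obtained by filling
every site with a tangle from its sequence, and has $n_0 + O(N^{17/10})$
crossings.
\end{lemma}

\begin{proof}
Let $d = \lceil N^{1/4} \rceil$. Partition the sites into $g = O(N^{19/20})$
groups of size at most $d$, so that the sites in each group share a label and a
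sequence. The value is linear in the tensor product of the labels in each group.
Expanding these $g$ tensors gives at most $(d+1)^{2g} = 2^{o(N)}$ diagrams, in
which each site holds $O(d^2) = O(N^{1/2})$ crossings.
\end{proof}

\subsection{Evaluating HOMFLY-PT at a point}

Fix algebraic numbers $a$ and $q$ as in Section~\ref{ss-special}, and let
$K = \Q(a,q)$.

\begin{lemma} \label{l-order}
If $(a,q)$ is not easy, then there is a four-ended tangle $Y$ whose powers
interpolate every label.
\end{lemma}

\begin{proof}
In a two-dimensional space, the $d$th tensor powers of any $d+1$ pairwise
independent vectors span the symmetric tensors. All four-ended skein spaces are
identified with one another, as in Section~\ref{s-prelim}. So it suffices to
find a two-strand tangle $Y$ with two non-zero eigenvalues whose ratio is not a
root of unity.

If $q$ is not a root of unity, take $Y = \sigma$, with eigenvalues $q$ and
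$-q^{-1}$. If $a$ is not a root of unity, take $Y = C$, with eigenvalues $a^2$
and $1$. Suppose then that both are roots of unity. Here $z^2$ is real, and
$a^2 \neq 1$ because $\delta \neq 0$.

If $z^2 \neq -1$, let $Y$ be $C$ rotated through a right angle.
By~(\ref{e-clasp}) we have $Y = az + e$, with eigenvalues $az + \delta$ and
$az$. Their ratio is $(z^2 + 1 - a^{-2}) / z^2$. If this were zero then $a^2$
would be real, giving the easy point $(a^2, z^2) = (-1,-2)$. Its modulus is not
$1$, since
\[ |z^2 + 1 - a^{-2}|^2 - z^4 = 2 (z^2 + 1)(1 - \mathrm{Re}\, a^2) \neq 0 . \]

If $z^2 = -1$, then $q^2$ is a primitive sixth root of unity and
$a^{12} \neq 1$. Let $Y$ be two upward strands encircled by a ring, obtained by
closing the third strand of
$\sigma_2 \sigma_1^2 \sigma_2 = 1 + z (\sigma_2 + \sigma_1 \sigma_2 \sigma_1)$.
Then $Y = \delta + az (1 + \sigma^2)$, with eigenvalues
$-(a/z)(a^{-2} + q^{\pm 2})$. These are non-zero because $a^{12} \neq 1$. They
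have different moduli because neither $a^2$ nor $q^2$ is real.
\end{proof}

\begin{theorem} \label{t-points}
Fix non-zero algebraic numbers $a$ and $q$ with $z = q - q^{-1} \neq 0$.
Consider the problem of evaluating $P_D(a,z)$ for a link diagram $D$ with $n$
crossings and treewidth $k$.
\begin{enumerate}[(i)]
\item If $(a,q)$ is easy, it can be solved in polynomial time.
\item If $(a,q)$ is integral but not easy, it can be solved in time
    $2^{O(\sqrt{n})}$ and in time $2^{O(k)} \poly(n)$. Under \#ETH, it cannot
    be solved in time $2^{o(\sqrt{n})}$ or $2^{o(k)} \poly(n)$.
\item If $(a,q)$ is not integral, it can be solved in time
    $2^{O(\sqrt{n} \log n)}$ and in time $2^{O(k \log k)} \poly(n)$. Under
    \#ETH, it cannot be solved in time $2^{o(\sqrt{n} \log n)}$ or
    $2^{o(k \log k)} \poly(n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The algorithms are those of Section~\ref{s-alg}. For the lower bounds, let
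$\phi$ have $N$ clauses, and recall that $P_D(a,z)$ determines
$\langle D \rangle$.

In case~(ii), Proposition~\ref{p-plain} and Lemmas~\ref{l-interp}
and~\ref{l-order} compute $\#\phi$ from $2^{o(N)}$ evaluations, each with
$n = O(N^2)$ and hence $k = O(N)$. In case~(iii) we use
Proposition~\ref{p-dense} instead. Now $n = O(N^2 / \log^2 N)$ and
$k = O(N / \log N)$, so both $\sqrt{n} \log n$ and $k \log k$ are $O(N)$. Any of
the excluded running times would therefore give $\#\phi$ in time $2^{o(N)}$.
\end{proof}

\subsection{Knots, braids and the Kauffman polynomial}

When the whole polynomial is available, we can pass to the limit $q \to 1$, in
which both theories simply count components.

Apply Proposition~\ref{p-dense} with the classical parameters over
$\Q(\delta)$, and then set $\delta = m$, the number of strands in a channel.
This is legitimate for large $N$: the coefficients $f_j$ in~(\ref{e-f}) have
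poles only at integers $|\delta| < m$, and all other denominators come from a
fixed finite set. After giving every site the form of $H_2$, we obtain a network
$\mathcal{N}$ whose labels are $\alpha + \beta \sigma$ with
$\alpha, \beta \in \Q[\eps]$. Its value at $a = q = 1$ and $\delta = m$, which
we call its \emph{classical value}, determines $\#\phi$.

\begin{lemma} \label{l-braid}
In polynomial time we can convert $\mathcal{N}$ into a network in the form of a
closed braid on $O(N / \log N)$ strands, with $O(N^{6/5})$ sites and
$O(N^{1/60})$ distinct labels. The classical value changes by a known non-zero
factor.
\end{lemma}

\begin{proof}
Assign $V = \Q^m$ to each strand, and let each crossing exchange two tensor
factors. Each closed curve then contributes $m$, so the classical value is the
contraction of the resulting tensor network.

The part of $\mathcal{N}$ in the $i$th disc is an operator $O_i$ on the strands
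of the channels that meet it. Extend $O_i$ by the identity on all other
channels. Each channel passes once through each of two discs, so the classical
value is $\tr(O_1 \cdots O_B)$.

Suppose the $i$th disc has $s_i = O(S)$ sites. Place their labels side by side
on $2 s_i$ auxiliary strands. Follow these by the permutation of channel and
auxiliary strands that records how the ends are connected inside the disc, and
call the result $Z_i$. Then $O_i$ is the partial trace of $Z_i$ over the
auxiliary strands, times a factor $m$ for each closed curve in the disc that
meets no site.

We now make all discs share the same auxiliary strands. Let $\Alt$ be the
antisymmetriser on $V^{\otimes m}$, which is a projection of rank one. For an
operator $X$ on the first factor we have
\[ \Alt \, (X \otimes 1) \, \Alt = m^{-1} \tr(X) \, \Alt , \]
since the scalar here is linear in $X$, invariant under conjugation, and equal
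to $1$ at $X = 1$. Take $2 \max_i s_i$ bundles of $m$ strands, and let $Z_i$ use
the first strands of $2 s_i$ of these bundles as its auxiliary strands. Let
$\Pi$ apply $\Alt$ to every bundle. Then $\Pi Z_i \Pi$ is a known power of $m$
times $O_i \otimes \Pi$. Since $\tr \Pi = 1$, the trace of
$\Pi Z_1 \Pi Z_2 \cdots \Pi Z_B$ is a known power of $m$ times the classical
value.

Finally, $\Alt$ is a product of sites and permutations, by the fusion formula of
Jucys (see \cite{molev}):
\[ m! \, \Alt = \prod_{j=2}^{m} \, \prod_{i=1}^{j-1}
   \left( 1 - \frac{(i\ j)}{j - i} \right). \]
To check this, let $R = \sum_{w \in \Sym_{j-1}} \mathrm{sgn}(w)\, w$, so that
$R \, (i\ j)(i'\ j) = -R \, (i\ j)$ for $i < i' < j$. By induction on $l$,
multiplying $R$ by the first $l$ factors of the inner product gives
$R \bigl(1 - (j-l)^{-1} \sum_{i \leq l} (i\ j)\bigr)$. At $l = j-1$ this is the
signed sum over $\Sym_j$.

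Writing each permutation as a braid, we obtain a closed braid of polynomial
length. By~(\ref{e-strands}) it has $O(N / \log N + Sm) = O(N / \log N)$
strands. It has $O(BSm^2) = O(N^{6/5})$ sites, and fewer than $m$ new labels.
\end{proof}

\begin{theorem} \label{t-poly}
Assume \#ETH. Then neither the HOMFLY-PT polynomial nor the Kauffman polynomial
can be computed:
\begin{enumerate}[(i)]
\item in time $2^{o(\sqrt{n} \log n)}$, for knot diagrams with $n$ crossings;
\item in time $2^{o(k \log k)} \poly(n)$, for knots given as closed braids with
    $k$ strands and $n$ crossings;
\item in time $2^{o(k \log k)} \poly(n)$, for knot diagrams with treewidth $k$
    and $n$ crossings.
\end{enumerate}
\end{theorem}

\begin{proof}
Part~(iii) follows from~(ii). For~(i) we start with $\mathcal{N}$, and for~(ii)
with the closed braid of Lemma~\ref{l-braid}. Let $s$ be the number of sites. We
will fill each site from the sequence $Y_j = \sigma^{2j + \eta}$, where the
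\emph{parity} $\eta \in \{0,1\}$ depends on the site.

First we arrange that every filling is a knot. Delete all closed curves that
meet no site, each of which contributes a factor $m$ to the classical value.
With all parities zero, there are now at most $2s$ components. Make the diagram
connected using at most $2s$ Reidemeister~II moves, taking these of the form
$\sigma_i \sigma_i^{-1}$ in the braid case. While there is more than one
component, two different components meet at some site or crossing. At a site we
change the parity. At a crossing we substitute a new site with label $\sigma$
and parity zero. Either way, two components merge and the classical value is
unchanged. This adds at most $2s$ sites, and a closed braid remains a closed
braid.

Expanding the labels $\alpha + \beta \sigma$ writes the network as a formal sum
$\sum_D \gamma_D D$ of link diagrams, with $\gamma_D \in \Q[\eps]$. Its
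classical value is $\sum_D \gamma_D \, m^{|D|}$. Now let $a$ and $q$ be
indeterminates, and consider
\begin{equation} \label{e-sums}
\sum_D \gamma_D \langle D \rangle \qquad \text{and} \qquad
\sum_D \gamma_D \Lambda_D .
\end{equation}
Substitute $a = q^m$ in the first sum, or $a = q^{m-1}$ in the second. A circle
then has value $[m]$ or $1 + [m-1]$ respectively, so each invariant becomes a
Laurent polynomial in $q$. At $q = 1$ crossings can be switched freely, curls
have value $1$ and circles have value $m$. Each sum in~(\ref{e-sums}) therefore
specialises to the classical value.

It remains to compute these sums. Both invariants satisfy~(\ref{e-cubic}) at
every site, so we may regard the labels as lying in the three-dimensional
algebra over $\Q(a,q)$ defined by this relation. In its basis of idempotents,
$\sigma$ has coordinates $(q, -q^{-1}, a^{-1})$. The symmetric tensor
$(\sigma^{2j+\eta})^{\otimes d}$ then has coordinates $\mu^{2j+\eta}$, where
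$\mu$ runs over the $\binom{d+2}{2} \leq (d+1)^2$ monomials of degree $d$ in
these three values. The squares $\mu^2$ are distinct, so by the Vandermonde
determinant these tensors span all symmetric tensors. For either parity, our
sequence thus interpolates every label.

The proof of Lemma~\ref{l-interp} uses only multilinearity, so it applies to
both sums in~(\ref{e-sums}). The coefficients have a common denominator of
polynomial size, namely the product of one determinant for each group, so the
arithmetic costs polynomial time per term. We obtain $\#\phi$ from the
polynomials of $2^{o(N)}$ knots. In case~(i) these have $O(N^2 / \log^2 N)$
crossings. In case~(ii) they are closed braids with $O(N / \log N)$ strands and
$\poly(N)$ crossings. Either algorithm would therefore compute $\#\phi$ in time
$2^{o(N)}$, contradicting \#ETH.
\end{proof}

Together with Theorem~\ref{t-fpt}, this determines the complexity of both
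polynomials under \#ETH, up to a constant in the exponent. We do not determine
that constant, and we leave open the analogue of Theorem~\ref{t-points} for
evaluating the Kauffman polynomial at a fixed point.

\end{document}
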